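\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\teone}{\tilde e_{\overline 1}}
\newcommand{\tfone}{\tilde f_{\overline 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
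\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}

\title[An elementary categorification of $\q(2)$-crystals]
{An elementary proof of the categorification of $\q(2)$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{category $\cO$, odd Kashiwara operators, singular vectors,
contravariant forms}
\subjclass[2020]{17B10, 17B37}

\begin{document}

\begin{abstract}
Grantcharov, Jung, Kang and Kim proved that the simple objects of the
singular $\gl_n$-category $\cO_n$ form a $\q(2)$-crystal isomorphic to
$\B^{\otimes n}$. We give a short proof by locating singular vectors in
tensor products. It covers both the odd and the even Kashiwara operators,
and uses neither Kazhdan--Lusztig theory nor the Chuang--Rouquier theory of
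$\mathfrak{sl}_2$-categorifications.
\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara's {\it crystals} \cite{Kas} often appear as branching graphs: the
vertices are the simple objects of a category, and the arrows record the heads
of their images under certain functors. A basic example comes from the sum
$\cO_n$ of singular blocks of the category $\cO$ for $\gl_n$, which Bernstein,
Frenkel and Khovanov \cite{BFK} used to categorify the
$\mathfrak{sl}_2$-module $(\C^2)^{\otimes n}$. By a theorem of Chuang and
Rouquier \cite{CR}, its translation functors $\cE$ and $\cF$ make the set
$\Irr(\cO_n)$ of classes of simple objects into a crystal. This crystal is the
$n$-th tensor power of the two-element $\gl_2$-crystal $\B$; see Brundan and
Kleshchev \cite[Theorem 4.4]{BrKl}. In more general settings, such
descriptions were obtained by Kujawa \cite{Ku}, using Kleshchev's lowering
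operators, and by Losev \cite{Lo}, using \cite{CR} and the vanishing of
certain Ext groups.

The set $\B^{\otimes n}$ is also a crystal for the {\it queer Lie
superalgebra} $\q(2)$, and as such it carries two {\it odd Kashiwara
operators} \cite{GJKKK}. Grantcharov, Jung, Kang and Kim realized them by
functors $\oE$ and $\oF$, built from the infinite-dimensional simple
$\gl_n$-module of highest weight $e_n$. Their main theorem
\cite[Theorem 4.7]{GJKK} says that $\Irr(\cO_n)\cong\B^{\otimes n}$ as
$\q(2)$-crystals. Their proof, the only one we know of, quotes the results
above for the even operators. For the odd ones, it first computes the functors
on Verma modules. It then passes to simple modules through their
identification with the dual canonical basis, a form of the Kazhdan--Lusztig
conjecture, followed by an induction on that basis. The treatment of $\oF$
also depends on results of K\r{a}hrstr\"om \cite{Kah}.

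In this paper we reprove the theorem by working with simple modules from the
start. If $v$ is a highest weight vector of a simple module $L$, then
$L\otimes Y$ is generated by $v\otimes Y$ over $U(\n_-)$. Together with an
inequality for the last coordinate of a weight, this determines each odd
operator in a few lines (Propositions \ref{prop:oddE} and \ref{prop:oddF}). A
reader who accepts the even case, as \cite{GJKK} does, needs only these two
propositions and Lemma \ref{lem:top}. We prove the even case as well. A
resolvent computation, adapted from Protsak \cite{Pr}, decides when $\cE$
kills a simple module. Applying this criterion to Levi subalgebras leaves just
one candidate for the head, and so proves its simplicity and the tensor
product rule at once. The whole proof uses only textbook facts about highest
weight modules.

Section 1 fixes notation and contains the lemma on singular vectors. The even
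operators are determined in Section 2. Section 3 recalls the $\q(2)$-crystal
$\B^{\otimes n}$, and Section 4 treats the odd operators and concludes with
the main theorem.

\section{The category $\cO_n$ and singular vectors}

Let $\g=\gl_n(\C)=\n_-\oplus\mathfrak h\oplus\n_+$, where $n\ge2$, and let
$E_{ij}$ be the matrix units. We write weights as $\mu=\sum_k\mu_ke_k$, and
$\mu\le\lambda$ means that $\lambda-\mu$ is a sum of roots $e_i-e_j$ with
$i<j$. The weight $\rho$ has coordinates $\rho_k=\frac{n+1}2-k$. A {\it
singular vector} is a nonzero weight vector killed by $\n_+$.

A {\it word} is an element $a\in\{1,2\}^n$, also regarded as a weight. Let
$M(a)$ and $L(a)$ be the Verma module and the simple module of highest weight
$a-\rho$. For $0\le i\le n$, let $\omega_i$ be the word $2^i1^{n-i}$. Every
word $a$ with $i$ letters $2$ satisfies $a\le\omega_i$.

For a weight module $M$, let $\pr_iM$ be its largest submodule with weights in
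$\omega_i-\rho+\Z^n$ and with the generalized central character of
$L(\omega_i)$. It is a direct summand if the weight spaces of $M$ are
finite-dimensional. We put $\pr_i=0$ for $i<0$ and $i>n$, and
\[
\cO_{i,n-i}=\pr_i(\cO),\qquad \cO_n=\bigoplus_{i=0}^n\cO_{i,n-i}.
\]
We use the following standard facts \cite[\S\S1.10--1.12, 3.14, 3.15]{H}.

\begin{itemize}
\item By Harish-Chandra's theorem, a singular vector of weight $\mu-\rho$ in
$M$ lies in $\pr_iM$ if and only if $\mu$ is a word with $i$ letters $2$. The
objects of $\cO_n$ have finite length, and the simple ones are the $L(a)$.

\item A highest weight module with generator $v$ has a unique symmetric
bilinear form for which $E_{ij}$ is adjoint to $E_{ji}$ and $\lan v,v\ran=1$.
This {\it contravariant form} is nondegenerate if and only if the module is
simple. Distinct weight spaces are orthogonal.
\end{itemize}

We give a tensor product of two highest weight modules the product form, which
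is again contravariant. Its weight spaces are finite-dimensional. Each of its
nonzero submodules has a maximal weight, and hence contains a singular vector.

\begin{lemma}\label{lem:top}
Let $L$ be a simple module with highest weight vector $v$, and let $Y$ be a
$\g$-module.
\begin{enumerate}
\item We have $L\otimes Y=U(\n_-)(v\otimes Y)$.
\item If $Y$ is a simple highest weight module, then no singular vector of
$L\otimes Y$ is orthogonal to $v\otimes Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L=U(\n_-)v$, part (1) follows by induction from
$fm\otimes y=f(m\otimes y)-m\otimes fy$ for $f\in\n_-$. A singular vector is
orthogonal to $\n_-(L\otimes Y)$, so (2) follows from (1) and the
nondegeneracy of the form.
\end{proof}

Let $V=\C^n$ be the natural module, with orthonormal basis $x_1,\dots,x_n$.
The exact endofunctors $\cE,\cF$ of $\cO_n$ are given on $\cO_{i,n-i}$ by
\[
\cE M=\pr_{i+1}(M\otimes V),\qquad \cF M=\pr_{i-1}(M\otimes V^*).
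\]
For a simple object $S$ of $\cO_{i,n-i}$, put $\wt(S)=(i,n-i)$ and
\[
\eps(S)=\max\{m\mid\cE^mS\ne0\},\qquad
\vphi(S)=\max\{m\mid\cF^mS\ne0\}.
\]
Comparing characters gives
\[
[\cE M(a)]=\sum_{j:\,a_j=1}[M(a+e_j)],\qquad
[\cF M(a)]=\sum_{j:\,a_j=2}[M(a-e_j)].
\]
Thus, as observed in \cite{BFK}, the complexified Grothendieck group of
$\cO_n$ is the $\mathfrak{sl}_2$-module $(\C^2)^{\otimes n}$, and $[S]$ has
weight $r=2i-n$ in it. Let $d$ be the largest highest weight of an isotypic
component to which $[S]$ projects nontrivially. Only the zero object has class
zero, so $\eps(S)=(d-r)/2$ and $\vphi(S)=(d+r)/2$. Hence
\begin{equation}\label{eq:sl2}
\vphi(S)-\eps(S)=2i-n.
\end{equation}

\section{The $\gl_2$-crystal $\Irr(\cO_n)$}

Let $\B=\{\mathsf b_1,\mathsf b_2\}$ be the crystal of the natural
$\gl_2$-module, with $\tf\mathsf b_1=\mathsf b_2$. As in \cite{GJKK}, we
identify words with the elements of $\B^{\otimes n}$ by
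\begin{equation}\label{eq:words}
a\longleftrightarrow\mathsf b_{3-a_1}\otimes\cdots\otimes\mathsf b_{3-a_n}.
\end{equation}
The tensor product rule \cite[\S4.4]{HK} then takes the following form. Pair
the letters of $a$ as brackets, with $2$ opening and $1$ closing. The unpaired
letters read $1^{\eps(a)}2^{\vphi(a)}$. The operator $\te$ turns the last
unpaired $1$ into $2$, and $\tf$ turns the first unpaired $2$ into $1$; the
result is $0$ if there is no such letter. If $a$ has $i$ letters $2$, then
$\wt(a)=(i,n-i)$.

Note that $\eps(a)>0$ exactly when some initial segment of $a$ has more $1$'s
than $2$'s. We call $a$ {\it balanced} if all its letters are paired. When
$\te a=0$, the symbol $L(\te a)$ means the zero module, and likewise for the
other Kashiwara operators.

Let $v$ be the highest weight vector of $L(a)$ and put $y_k=v\otimes x_k$. By
Lemma \ref{lem:top}(2), for each singular vector $z\in L(a)\otimes V$ there is
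an index $j$ such that
\begin{equation}\label{eq:lead}
z\text{ has weight }a+e_j-\rho\quad\text{and}\quad\lan z,y_j\ran\ne0.
\end{equation}
In particular, $z$ is determined up to a scalar by its weight. It lies in
$\cE L(a)$ if and only if $a_j=1$.

\begin{prop}\label{prop:vanish}
We have $\cE L(a)\ne0$ if and only if $\eps(a)>0$.
\end{prop}

\begin{proof}
The shifted Casimir tensor $X=\frac{n-1}2+\sum_{i,k}E_{ki}\otimes E_{ik}$ is a
self-adjoint $\g$-endomorphism of $L(a)\otimes V$. We have $E_{ki}v=0$ for
$i>k$, $E_{kk}v=(a_k-\rho_k)v$, and $E_{ki}v\otimes x_i=E_{ki}y_i-y_k$ for
$i<k$. Therefore
\begin{equation}\label{eq:X}
Xy_k=a_ky_k+\sum_{i<k}E_{ki}y_i.
\end{equation}
For $z$ as in \eqref{eq:lead}, the vector $Xz$ is a multiple of $z$, and
pairing \eqref{eq:X} for $k=j$ with $z$ shows that $Xz=a_jz$. So the
submodules $\cE L(a)$ and $\ker(X-1)$ have the same singular vectors, and one
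is zero if and only if the other is.

On each weight space, $R(u)=(u-X)^{-1}$ is a rational function of $u$. Put
$g_k(u)=\lan R(u)y_k,y_k\ran$. We claim that $\ker(X-1)\ne0$ if and only if
some $g_k$ has a pole at $u=1$. If the kernel is zero, then $R(u)$ is regular
at $1$. Otherwise the kernel contains a singular vector $z$, and with $j$ as
in \eqref{eq:lead} the function
$\lan z,R(u)y_j\ran=\lan z,y_j\ran/(u-1)$ has a pole at $1$. Take the least
$k$ for which $R(u)y_k$ has a pole at $1$. Since $\n_+y_k$ lies in the span of
$y_1,\dots,y_{k-1}$, the leading Laurent coefficient of $R(u)y_k$ at $1$ is a
singular vector. It is not orthogonal to $y_k$, by \eqref{eq:lead}. Hence
$g_k$ has a pole at $1$, which proves the claim.

Now apply $R(u)$ to \eqref{eq:X} and pair with $y_k$. Since $R(u)X=uR(u)-1$
and $E_{ik}y_k=y_i$ for $i<k$, we get $(u-a_k)g_k=1+g_1+\dots+g_{k-1}$. Thus
\begin{equation}\label{eq:product}
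1+g_1+\dots+g_k=\prod_{i=1}^k\frac{u-a_i+1}{u-a_i}.
\end{equation}
A letter $1$ contributes the factor $u/(u-1)$, and a letter $2$ contributes
$(u-1)/(u-2)$. So some $g_k$ has a pole at $1$ exactly when some initial
segment of $a$ has more $1$'s than $2$'s.
\end{proof}

\begin{remark}
Proposition \ref{prop:vanish} is essentially a special case of Protsak's
determination of the minimal polynomials of simple highest weight modules, and
the idea of reading it from the poles of the resolvent is his \cite{Pr}. For
$k=n$, equation \eqref{eq:product} is the Perelomov--Popov formula \cite{PP}.
Minimal polynomials play a related role in \cite{BSW}.
\end{remark}

\begin{theorem}[cf.\ {\cite[Theorem 4.4]{BrKl}}]\label{thm:even}
For every word $a$, the following hold.
\begin{enumerate}
\item $\soc\cE L(a)\cong\hd\cE L(a)\cong L(\te a)$ and
$\soc\cF L(a)\cong\hd\cF L(a)\cong L(\tf a)$.
\item $\eps(L(a))=\eps(a)$ and $\vphi(L(a))=\vphi(a)$.
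\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $b$ be a word with one more letter $2$ than $a$. Transposition with
respect to the contravariant forms and the usual adjunction give
\begin{align*}
\Hom_\g(L(b),L(a)\otimes V)&\cong\Hom_\g(L(a)\otimes V,L(b))\\
\cong\Hom_\g(L(a),L(b)\otimes V^*)&\cong\Hom_\g(L(b)\otimes V^*,L(a)).
\end{align*}
The common dimension $m(a,b)$ is the multiplicity of $L(b)$ in the socle and
in the head of $\cE L(a)$, and also that of $L(a)$ in the socle and in the
head of $\cF L(b)$. We must show that it is $1$ for $b=\te a$ and $0$
otherwise.

Suppose that $m(a,b)\ne0$. By \eqref{eq:lead}, we have $m(a,b)=1$ and
$b=a+e_j$ for some $j$. Let $I\subset\{1,\dots,n\}$ be an interval with
$j\in I$ and $|I|\ge2$, and let $a_I,b_I$ be the corresponding subwords. We
claim that, for the subalgebra $\g_I\cong\gl_{|I|}$ spanned by the $E_{ik}$
with $i,k\in I$,
\begin{equation}\label{eq:Levi}
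\cE L(a_I)\ne0\quad\text{and}\quad\cF L(b_I)\ne0.
\end{equation}
By the PBW theorem, $L_I=U(\g_I)v$ is the sum of the weight spaces of $L(a)$
whose weights are congruent to $a-\rho$ modulo the root lattice of $\g_I$. The
form is therefore nondegenerate on $L_I$, so $L_I$ is a simple $\g_I$-module.
As $(\rho_k)_{k\in I}$ differs from the $\rho$ of $\g_I$ by a constant vector,
$L_I$ is $L(a_I)$ twisted by a multiple of the trace. Let
$\sum_kz_k\otimes x_k\in L(a)\otimes V$ be a singular vector of weight
$b-\rho$. Then $z_k\in L_I$ for $k\in I$, and $z_j\ne0$ by Lemma
\ref{lem:top}(2). The coordinate projection $V\to\C^I$ is $\g_I$-linear, so
$\sum_{k\in I}z_k\otimes x_k$ is a singular vector of $L_I\otimes\C^I$. Once
the twist is removed, its weight is the highest weight of $L(b_I)$. Hence
$\cE L(a_I)\ne0$. The same argument, applied to a singular vector of weight
$a-\rho$ in $L(b)\otimes V^*$, gives $\cF L(b_I)\ne0$.

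For a balanced word $c$ we have $\cE L(c)=0$ by Proposition
\ref{prop:vanish}, and then $\cF L(c)=0$ by \eqref{eq:sl2}. So
\eqref{eq:Levi} shows that neither $a_I$ nor $b_I$ is ever balanced. If the
letter $a_j=1$ were paired with $a_s$, then $a_{[s,j]}$ would be balanced.
Hence it is unpaired. If the next unpaired letter of $a$ were another $1$, in
position $t$, then $b_{[j,t]}$ would be balanced. Hence $a_j$ is the last
unpaired $1$, that is, $b=\te a$.

Conversely, if $\te a\ne0$, then $\cE L(a)$ has a simple submodule by
Proposition \ref{prop:vanish}. We have just seen that it can only be
$L(\te a)$, so $m(a,\te a)=1$.

(2) Let $a^0,\dots,a^d$ be the full $\te$-string through $a$, so that
$a^{k+1}=\te a^k$, $\eps(a^k)=d-k$ and $\vphi(a^k)=k$. By (1) we have
$\cF L(a^0)=0$, so $\eps(L(a^0))=d$ by \eqref{eq:sl2}. Since $L(a^{k+1})$ is a
quotient of $\cE L(a^k)$, the $d+1$ nonnegative integers $\eps(L(a^k))$
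strictly decrease. Therefore $\eps(L(a^k))=d-k$, and \eqref{eq:sl2} gives
$\vphi(L(a^k))=k$.
\end{proof}

\section{The $\q(2)$-crystal $\B^{\otimes n}$}

\begin{definition}[\cite{GJKKK,GJKK}]
A {\it $\q(2)$-crystal} is a $\gl_2$-crystal $B$ with weights in
$\Z_{\ge0}^2$, equipped with maps $\teone,\tfone\colon B\to B\sqcup\{0\}$ such
that, for $x,y\in B$, the equalities $\teone x=y$ and $x=\tfone y$ are
equivalent and imply $\wt(y)=\wt(x)+(1,-1)$.
\end{definition}

On $\B$, the odd operators agree with the even ones. On a tensor product
$x\otimes y$ they act through $y$, unless $y$ has weight zero. On
$\B^{\otimes n}$ they therefore act through the last factor. Under
\eqref{eq:words}, this means that
\begin{equation}\label{eq:oddrule}
\teone a=\begin{cases}a+e_n&\text{if }a_n=1,\\0&\text{if }a_n=2,\end{cases}
\qquad
\tfone a=\begin{cases}a-e_n&\text{if }a_n=2,\\0&\text{if }a_n=1.\end{cases}
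\end{equation}

\section{Odd Kashiwara operators on $\Irr(\cO_n)$}

Let $W$ be the simple $\g$-module of highest weight $e_n$ (with no shift by
$\rho$), and let $w$ be its highest weight vector. For $k\le n-2$, the vector
$E_{k+1,k}w$ is killed by $\n_+$ and hence is zero. Thus
$W=\C w+U(\n_-)E_{n,n-1}w$. Since $\n_-$ never lowers the last coordinate of a
weight,
\begin{equation}\label{eq:W}
\text{every weight $\nu\ne e_n$ of $W$ satisfies $\nu_n\ge2$.}
\end{equation}
Let $W^*$ be the restricted dual of $W$, whose weights are the negatives of
those of $W$. Let $w^*\in W^*$ be the vector of weight $-e_n$ with $w^*(w)=1$.

For a weight module $M$, write $M^{\le\lambda}$ for its largest quotient all
of whose weights are $\le\lambda$. The odd functors of \cite{GJKK} are given
on $\cO_{i,n-i}$ by
\begin{equation}\label{eq:functors}
\oE M=\pr_{i+1}(M\otimes W),\qquad
\oF M=\pr_{i-1}\bigl((M\otimes W^*)^{\le\omega_{i-1}-\rho}\bigr),
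\end{equation}
with $\oF M=0$ for $i=0$. (On the index of $\omega$, see Remark
\ref{rem:functors}.)

\begin{prop}\label{prop:oddE}
For every word $a$, we have $\oE L(a)\cong L(\teone a)$.
\end{prop}

\begin{proof}
A singular vector of $N=\oE L(a)$ has weight $b-\rho$ for some word $b$, and
$b-a$ is a weight of $W$ by Lemma \ref{lem:top}(2). Since $b_n-a_n\le1$,
\eqref{eq:W} forces $b=a+e_n$ and $a_n=1$. In particular, $N=0$ if $a_n=2$.

Let $a_n=1$, and let $v$ be the highest weight vector of $L(a)$. The singular
vector $z=v\otimes w$ lies in $N$ and spans the weight space of weight
$a+e_n-\rho$. So every nonzero submodule of $N$ contains $z$, and hence
$S=U(\g)z$ is isomorphic to $L(a+e_n)$. As $\lan z,z\ran=1$, the submodule
$N\cap S^\perp$ does not contain $z$ and must be zero. Each weight space of
$N$ thus embeds in the dual of the corresponding weight space of $S$, and
$N=S$.
\end{proof}

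\begin{prop}\label{prop:oddF}
Let $b$ be a word. If $b_n=1$, then $\oF L(b)=0$. If $b_n=2$, then $\oF L(b)$
is a highest weight module with head $L(\tfone b)$.
\end{prop}

\begin{proof}
We may assume that $b$ has $i\ge1$ letters $2$. Let $v$ be the highest weight
vector of $L(b)$, and put $Q=(L(b)\otimes W^*)^{\le\omega_{i-1}-\rho}$. By
Lemma \ref{lem:top}(1), $Q$ is generated over $U(\n_-)$ by the images of the
vectors $v\otimes\xi$, where $\xi\in W^*$ has weight $-\nu$ for a weight $\nu$
of $W$. Every $\mu\le\omega_{i-1}$ has $\mu_n\ge1$, so such an image vanishes
unless $b_n-\nu_n\ge1$. By \eqref{eq:W}, this requires $b_n=2$ and $\nu=e_n$.
Hence $Q=0$ if $b_n=1$.

Let $b_n=2$ and $a=b-e_n$. Then $Q$ is generated over $U(\n_-)$ by the image
of $v\otimes w^*$, which has weight $a-\rho$. So $Q$ is a quotient of $M(a)$,
and $\oF L(b)=Q$. By Proposition \ref{prop:oddE}, there is an embedding
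$L(b)\to L(a)\otimes W$. Contracting it with $W^*$ gives a nonzero
homomorphism $L(b)\otimes W^*\to L(a)$, which factors through $Q$ because
$a\le\omega_{i-1}$. Thus $Q\ne0$, and its head is $L(a)$.
\end{proof}

\begin{remark}\label{rem:functors}
(1) The functor $\oE$ is exact and $M\mapsto(M\otimes W^*)^{\le\lambda}$ is
right exact. By induction on length, the two proofs above show that $\oE$ and
$\oF$ map $\cO_n$ to itself.

(2) In \cite{GJKK}, the bound in \eqref{eq:functors} is printed as
$\omega_i-\rho$. No weight of $M\otimes W^*$ is comparable with it, since the
sums of the coordinates differ by one. The intended functor is the left
adjoint of $\oE$ \cite[Proposition 4.4]{GJKK}, and this is
\eqref{eq:functors}. Indeed, for $M\in\cO_{i,n-i}$ and $N\in\cO_{i-1,n-i+1}$,
contraction gives
\[
\Hom_\g(M,\oE N)=\Hom_\g(M,N\otimes W)\cong\Hom_\g(M\otimes W^*,N)
=\Hom_\g(\oF M,N).
\]
The inverse sends $f$ to $m\mapsto\sum_rf(m\otimes w_r^*)\otimes w_r$, where
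$(w_r)$ and $(w_r^*)$ are dual bases of weight vectors. The sum is finite
because the weights of $N$ are bounded above. This argument is due to Fiebig
\cite{Fi} and K\r{a}hrstr\"om \cite{Kah}.
\end{remark}

For a simple object $S$ of $\cO_n$, set
\[
\te[S]=[\hd\cE S],\quad\tf[S]=[\hd\cF S],\quad
\teone[S]=[\oE S],\quad\tfone[S]=[\hd\oF S],
\]
where the class of the zero module is read as $0$.

\begin{theorem}[{\cite[Theorem 4.7]{GJKK}}]\label{thm:main}\hfill
\begin{enumerate}
\item These four operators, together with $\wt$, $\eps$ and $\vphi$, make
$\Irr(\cO_n)$ into a $\q(2)$-crystal.
\item The map
$[L(a)]\mapsto\mathsf b_{3-a_1}\otimes\cdots\otimes\mathsf b_{3-a_n}$ is an
isomorphism of $\q(2)$-crystals from $\Irr(\cO_n)$ onto $\B^{\otimes n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map in (2) is a bijection that preserves $\wt$. By Theorem \ref{thm:even}
and Propositions \ref{prop:oddE} and \ref{prop:oddF}, the four operators take
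values in $\Irr(\cO_n)\sqcup\{0\}$, and the bijection carries
$\eps,\vphi,\te,\tf,\teone,\tfone$ to the maps of the same names on
$\B^{\otimes n}$. Since $\B^{\otimes n}$ is a $\q(2)$-crystal, both assertions
follow.
\end{proof}

\end{document}
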